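\documentclass[a4paper,notitlepage,twoside,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem{ques}{Question}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\ii}{\textup{i}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[The least degree needed to bury a Julia set]{THE LEAST DEGREE NEEDED TO BURY A JULIA SET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree $d\geq 2$ with connected Julia set and non-empty Fatou set, having neither parabolic basins nor Siegel disks. Wang and Yang proved that the dynamics of $f$ near its Julia set is realized, up to quasiconformal conjugacy, on a buried Julia component of a rational map of degree at most $7d-2$. We determine all the degrees in which such a realization exists. They are exactly the integers greater than or equal to $d+n+n_1$, where $n$ is the number of attracting cycles of $f$ and $n_1$ is the number of its attracting fixed points. The lower bound holds for topological conjugacies as well. In particular, $7d-2$ can be replaced by $4d-2$, the bound $4d+4$ for polynomials can be replaced by $3d$, and both new bounds are optimal for every $d$.
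\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F31}


\maketitle

\tableofcontents

%--------------------------------------------------------------------
\section{Introduction}

Let $f:\EC\to\EC$ be a rational map of degree at least two. Its \textit{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, and its \textit{Julia set} $J(f)$ is the rest of the sphere. The connected components of these two sets are the \textit{Fatou components} and the \textit{Julia components}. A Julia component is \textit{buried} when no Fatou component has a boundary point on it.

McMullen \cite{McM88} discovered such components in the family $z\mapsto z^\ell+\lambda/z^m$. When $1/\ell+1/m<1$ and $\lambda\neq 0$ is small, the Julia set is a Cantor set of circles, and all but countably many of the circles are buried. Adding poles to an attracting cycle has since become the usual source of examples, see \cite{PT00} and \cite{BDGR08}. Garijo and Godillon \cite{GG15} unified many of these examples by an arithmetic condition on the orders of the poles, which extends McMullen's inequality.

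From the beginning it has been asked how small the degree can be. McMullen's maps have degree at least five. Godillon \cite{God15} found cubic maps with a buried copy of the Julia set of $z\mapsto 1/(z-1)^2$. Cui and Peng \cite{CP19} showed that, in each degree at least three, there can be arbitrarily many cycles of Julia components which are neither points nor Jordan curves. For further results on the arrangement of Julia components we refer to \cite{Luo20} and \cite{CPY23}, and to the recent work of Zeng \cite{Zen26}, who proved that a wandering Julia component is either a point or buried.

\subsection{Statement of the main results}

By a theorem of McMullen (Theorem \ref{thm-McM} below), an invariant Julia component other than a point is a copy of the Julia set of another rational map. Wang and Yang \cite{WY20} studied the converse problem for buried components.

\begin{defi}
A rational map $g$ \textit{buries} $f$ if there is a quasiconformal map $\varphi:\EC\to\EC$ such that $\varphi(J(f))$ is a buried Julia component of $g$ and $\varphi\circ f=g\circ\varphi$ in a neighborhood of $J(f)$.

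We call $f$ \textit{admissible} if $\deg(f)\geq 2$, the Julia set $J(f)$ is connected and different from $\EC$, and $f$ has neither parabolic basins nor Siegel disks.
\end{defi}

The main theorem of \cite{WY20} says that a map $f$ of degree $d\geq 2$ with connected Julia set $J(f)\neq\EC$ is buried by some $g$ if and only if it is admissible. It also says that one can take $\deg(g)\leq 7d-2$, and $\deg(g)\leq 4d+4$ when $f$ is a polynomial. Wang and Yang point out that these bounds are not sharp in general, and we know of no later improvement. This leaves the following problem.

\begin{ques}
Given an admissible map $f$, what are the degrees of the rational maps which bury it?
\end{ques}

We answer this question for every $f$. Let $n(f)$ be the number of cycles of periodic Fatou components of $f$, and let $n_1(f)$ be the number of these cycles which have period one. For an admissible map, these are the number of attracting cycles and the number of attracting fixed points. Here and below, ``attracting'' includes ``super-attracting''.

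\begin{thm}\label{thm-main}
Let $f$ be an admissible rational map of degree $d$ and let $D$ be an integer. There is a rational map $g$ of degree $D$ which buries $f$ if and only if
\begin{equation*}
D\geq d+n(f)+n_1(f).
\end{equation*}
For each such $D$, one can choose $g$ so that all its critical points outside the buried copy of $J(f)$ converge to attracting cycles. In particular, $g$ can be chosen hyperbolic if $f$ is hyperbolic.
\end{thm}

Thus an attracting fixed point raises the least degree by exactly two, and an attracting cycle of higher period raises it by exactly one. The local degrees along the cycles play no role. The lower bound survives when the conjugacy is only topological and only holds on the Julia set. It requires no assumption on the critical orbits of $f$ or $g$.

\begin{thm}\label{thm-lower}
Let $f$ be a rational map of degree $d\geq 2$ with connected Julia set, and let $K$ be a buried Julia component of a rational map $g$. Suppose that a homeomorphism $\varphi:\EC\to\EC$ satisfies $\varphi(J(f))=K$ and $\varphi\circ f=g\circ\varphi$ on $J(f)$. Then $\deg(g)\geq d+n(f)+n_1(f)$.
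\end{thm}

Maximizing over $f$ gives the optimal form of the bounds in \cite{WY20}.

\begin{thm}\label{thm-sharp}
Let $d\geq 2$. Every admissible rational map of degree $d$ is buried by a map of degree $4d-2$, and every admissible polynomial of degree $d$ is buried by a map of degree $3d$. For each $d$, neither number can be lowered.
\end{thm}

By Theorem \ref{thm-main}, an admissible map of degree $d$ can be buried in degree $d+1$ if and only if it has only one attracting cycle and this cycle is not a fixed point. For $d=2$ this covers the maps buried by the cubic families of \cite{God15} and \cite[Theorem 1.3]{WY20}, and also the map $z\mapsto z^{-2}$. Four quadratic examples are listed below.
\begin{equation*}
\begin{array}{c|cccc}
f & z^{-2} & z^2+\ii & z^2-1 & z^2\\ \hline
(n(f),n_1(f)) & (1,0) & (1,1) & (2,1) & (2,2)\\
\text{least degree of } g & 3 & 4 & 5 & 6
\end{array}
\end{equation*}
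For comparison, the construction of \cite{WY20} gives degree $12$ for the dendrite $z^2+\ii$ and degree $8$ for the basilica $z^2-1$. As in \cite{WY20}, the buried component is fixed by $g$. We do not consider realizations of $f$ as the return map of a component of higher period.

\subsection{The idea of the proofs}

The construction in \S\ref{sec-construct} follows the general plan of \cite{WY20}. We make $f$ post-critically finite in its Fatou set, insert poles into each attracting cycle by quasiconformal surgery, and pull back separating curves. This kind of surgery goes back to Pilgrim and Tan \cite{PT99}. The device of placing the poles near a critical value of the cycle is taken from \cite{WY20}; see also \cite{God15}.

What is new is that the poles are moved slightly away from the periodic point. Near that point, the return map then resembles $w\mapsto \mu/(w^m-1)^{\kappa}$ with $\mu$ large and $m\kappa\geq 2$. This map has an attracting cycle of period two, which absorbs the annulus where the surgery takes place. Successive preimages of the annulus converge to the two points of the cycle alternately, so they lie in different Fatou components. Hence no inequality of McMullen type is needed, and each cycle of $f$ is treated independently of the others.

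For the lower bound, normalize $g$ so that $\infty\in K$. Then $\deg(g)-d$ is the number of poles in $\EC\setminus K$, and it is easy to see that each cycle of complementary components contains one (\S\ref{sec-count}). The main point, proved in \S\ref{sec-one-pole}, is that one pole is not enough in a fixed complementary component. The Fatou and Julia components surrounding such a pole are linearly ordered. Those near $K$ are not moved outwards by $g$, while the pole is sent to $K$, so one of them must be invariant. We exclude this by a superharmonic function and by McMullen's theorem. The argument is guided by the tree dynamics of Shishikura \cite{Shi89}, although no tree is used in it. The proofs of the three theorems are completed in \S\ref{sec-final}.

\medskip
\noindent\textbf{Notations.} We write $\D_r=\{z\in\C:|z|<r\}$ and $\D=\D_1$. For a Jordan curve $\gamma\subset\C$, the bounded component of $\C\setminus\gamma$ is denoted by $D(\gamma)$. For non-negative quantities depending on a small parameter $t$, we write $X\preceq Y$ if $X\leq CY$ with $C$ independent of $t$, and $X\asymp Y$ if $X\preceq Y\preceq X$. Basic facts on Fatou and Julia sets, including Sullivan's theorem and the classification of periodic Fatou components, can be found in \cite{Mil06}.

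%--------------------------------------------------------------------
\section{Burying a Julia set with few poles}\label{sec-construct}

In this section $f$ is an admissible map of degree $d$. All its Fatou components are simply connected, so each of them is eventually mapped into the immediate basin of an attracting cycle. We prove the following.

\begin{prop}\label{prop-construct}
Assign an integer $m_O\geq 1$ to each attracting cycle $O$ of $f$, with $m_O\geq 2$ when $O$ is a fixed point. Then $f$ is buried by a rational map $g$ of degree $d+\sum_O m_O$, all of whose critical points outside the buried copy of $J(f)$ converge to attracting cycles.
\end{prop}

Two standard facts will be used twice. The first is Shishikura's surgery principle, see also \cite[Proposition 5.2]{BF14}.

\begin{lema}[{\cite{Shi87}}]\label{lema-qc}
Let $G:\EC\to\EC$ be quasiregular and let $E$ be an open set with $G(E)\subset E$. If $\overline{\partial}G=0$ on $E$ and almost everywhere outside $G^{-N}(E)$ for some $N\geq 0$, then $\psi\circ G\circ\psi^{-1}$ is rational for some quasiconformal map $\psi:\EC\to\EC$.
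\end{lema}

The second fact is that if a homeomorphism $\psi$ of $\EC$ conjugates $f$ to a rational map $g$ near $J(f)$, then
\begin{equation}\label{equ-J-in-J}
\psi(J(f))\subset J(g).
\end{equation}
Indeed, repelling periodic points are dense in $J(f)$, and being repelling is a topological property \cite[\S 8]{Mil06}.

\subsection{Centering the Fatou components}

The following reduction is well known and is also the starting point of \cite{WY20}. We include the proof in the form we need.

\begin{lema}\label{lema-center}
There are an admissible map $f_0$ of degree $d$ and a quasiconformal map $\psi_0$ conjugating $f$ to $f_0$ near $J(f)$, such that $\psi_0(J(f))=J(f_0)$ and $f_0(\psi_0(V))=\psi_0(f(V))$ for each Fatou component $V$ of $f$. Moreover,
\begin{enumerate}
\item every critical point in $F(f_0)$ lands on an attracting cycle; and
\item the first return map of $f_0$ to each periodic Fatou component is conformally conjugate to $z\mapsto z^\delta$ on $\D$, for some $\delta\geq 2$.
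\end{enumerate}
\end{lema}

\begin{proof}
Let $\MV$ consist of the Fatou components which contain a critical point and of all their forward images. This is a finite family and it includes all periodic components. Choose points $a_V\in V$ for $V\in\MV$ with $f(a_V)=a_{f(V)}$, by taking the attracting periodic points and then successive preimages. Let $\phi_V:V\to\D$ be a Riemann map with $\phi_V(a_V)=0$. Then $b_V=\phi_{f(V)}\circ f\circ\phi_V^{-1}$ is a Blaschke product fixing $0$. Denote its degree by $\delta_V$, and take $\rho<1$ such that the critical values of all the $b_V$ in $\D$ lie in $\D_\rho$.

If $\delta_V\geq 2$, then $D_V=b_V^{-1}(\D_\rho)$ is a Jordan domain with analytic boundary, and it contains $\overline{\D}_\rho$ by the Schwarz lemma. Replace $b_V$ by $z\mapsto z^{\delta_V}$ on $\overline{\D}_\rho$. On $D_V\setminus\overline{\D}_\rho$, replace it by a quasiregular covering onto $\{\rho^{\delta_V}<|z|<\rho\}$ with matching boundary values, see \cite[\S 2.3]{BF14}. This changes $f$ into a quasiregular map $G_0$ of degree $d$ with $G_0(V)=f(V)$ for every Fatou component $V$. Lemma \ref{lema-qc} applies with $E=\bigcup_{V\in\MV}\phi_V^{-1}(\D_\rho)$ and $N=1$, and gives a rational map $f_0=\psi_0\circ G_0\circ\psi_0^{-1}$.

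The open set $\psi_0(F(f))$ is forward invariant under $f_0$ and omits a continuum, so it lies in $F(f_0)$ by Montel's theorem. Together with \eqref{equ-J-in-J} this gives $\psi_0(J(f))=J(f_0)$. The critical points in $F(f_0)$ are among the points $\psi_0(a_V)$. The first return map to a periodic component is a proper self-map of a disk, of degree at least two and totally ramified at a fixed point. This proves (a) and (b), and shows that $f_0$ is admissible.
\end{proof}

A map which buries $f_0$ also buries $f$, and the attracting cycles of the two maps correspond, with equal periods. So we assume from now on that $f$ itself satisfies (a) and (b). After a M\"obius conjugacy we also assume that $\infty\in J(f)$.

\subsection{Adding poles off the center}\label{subsec-poles}

Fix an attracting cycle $O$ of period $p$ and put $m=m_O$. Write the cycle as $a_0\mapsto a_1\mapsto\cdots\mapsto a_p=a_0$, labeled so that $a_{p-1}$ is a critical point. Let $B_j$ be the Fatou component containing $a_j$ and let $\delta_j$ be the local degree of $f$ at $a_j$. We call $B_0$ the \textit{marked component} of the cycle. While working with this cycle, we translate the coordinate so that $a_0=0$. Put
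\begin{equation*}
\kappa=\delta_1\cdots\delta_{p-1},\qquad \delta=\delta_0\kappa,\qquad k=m\kappa,
\end{equation*}
where $\kappa=1$ if $p=1$. Then $\delta\geq 2$. We also have $k\geq 2$, because $\kappa\geq 2$ if $p\geq 2$ and $m\geq 2$ if $p=1$. For $z$ near $0$ and $w$ near $a_1$,
\begin{equation}\label{equ-local}
|f(z)-a_1|\asymp|z|^{\delta_0},\qquad |f'(z)|\asymp|z|^{\delta_0-1},\qquad |f^{\circ(p-1)}(w)|\asymp|w-a_1|^{\kappa}.
\end{equation}

Choose $\alpha$, and then define $\sigma$ and $\tau$, by
\begin{equation*}
1+\frac{\delta-1}{k+1}<\alpha<1+\frac{\delta-1}{k},\qquad \sigma=k+\delta-k\alpha,\qquad \tau=k+\delta-k\sigma.
\end{equation*}
The two inequalities for $\alpha$ are equivalent to $1<\sigma<\alpha$, and they imply $\alpha<\delta$. Since $k\geq 2$, we have $\tau-\alpha=(k-1)(\alpha-\sigma)>0$. Fix any $\beta\in(\alpha/\delta,1)$. Thus
\begin{equation}\label{equ-exponents}
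0<\beta<1<\sigma<\alpha<\min\{\tau,\beta\delta\}.
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be a smooth function which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For small $t>0$, put $q=t^\alpha$ and $r=t^\beta$, and define
\begin{equation}\label{equ-G}
G(z)=f(z)+\chi\Big(\frac{|z|}{r}\Big)P(z)\quad\text{for } z\in B_0,\qquad\text{where } P(z)=\frac{t^{\delta_0+m}}{z^m-q^m}.
\end{equation}
We do this in the marked component of every attracting cycle, and put $G=f$ elsewhere. In particular, $G^{\circ p}(z)=f^{\circ(p-1)}(G(z))$ whenever $z\in B_0$ and $G(z)\in B_1$.

\begin{lema}[the trapping disk]\label{lema-est}
Let $\Delta=\D_{q/2}$. If $t$ is small enough, then
\begin{enumerate}
\item $G^{\circ p}(\overline{\Delta})\subset\{q<|z|<r\}$ and $G^{\circ 2p}(\overline{\Delta})\subset\Delta$, and $G$ maps both $\overline{\Delta}$ and $G^{\circ p}(\overline{\Delta})$ into $B_1$;
\item on $\{r\leq|z|\leq 4r\}$ we have $\partial G\neq 0$ and $|\overline{\partial}G|\leq\frac12|\partial G|$, and $G^{\circ p}$ maps this annulus into $\Delta$; and
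\item every branch point of $G$ in $B_0$ lies in $\Delta$ or is mapped into $\Delta$ by $G^{\circ p}$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $x\in\{\alpha,\sigma\}$, and suppose that $|z|\preceq t^x$ and $|z^m-q^m|\asymp t^{mx}$. Then $|z|<r$, so $G(z)=f(z)+P(z)$. By \eqref{equ-local},
\begin{equation*}
|P(z)|\asymp t^{\delta_0+m-mx}\qquad\text{and}\qquad \frac{|f(z)-a_1|}{|P(z)|}\preceq t^{(x-1)(\delta_0+m)}\longrightarrow 0\quad\text{as } t\to 0.
\end{equation*}
The exponent $\delta_0+m-mx$ equals $(k+\delta-kx)/\kappa$, which is positive. Hence $G(z)$ is close to $a_1$, and \eqref{equ-local} gives
\begin{equation*}
|G^{\circ p}(z)|\asymp |P(z)|^\kappa\asymp t^{k+\delta-kx}.
\end{equation*}
The points of $\overline{\Delta}$ satisfy the hypothesis with $x=\alpha$, so their images under $G^{\circ p}$ have modulus comparable to $t^\sigma$. Since $\sigma<\alpha$, these images satisfy the hypothesis with $x=\sigma$. So $|G^{\circ 2p}(z)|\asymp t^\tau$ on $\overline{\Delta}$, and (a) follows from \eqref{equ-exponents}.

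(b) Put $\varepsilon=(t/r)^{\delta_0+m}$, which tends to $0$ with $t$. On the annulus we have $|z^m-q^m|\asymp r^m$, so $|P|\preceq\varepsilon r^{\delta_0}$ and $|P'|\preceq\varepsilon r^{\delta_0-1}$. Hence the first derivatives of $G-f$ are $\preceq\varepsilon r^{\delta_0-1}$, whereas $|f'|\asymp r^{\delta_0-1}$. This proves the assertions on $\partial G$ and $\overline{\partial}G$. Moreover $|G(z)-a_1|\preceq r^{\delta_0}$, and so
\begin{equation}\label{equ-fold}
|G^{\circ p}(z)|\preceq r^{\delta}=t^{\beta\delta}.
\end{equation}
Since $\beta\delta>\alpha$, this gives $G^{\circ p}(z)\in\Delta$.

(c) The map $f$ has no critical point in $B_0\setminus\{0\}$. By (b), a branch point $z\in B_0\setminus\Delta$ of $G$ therefore satisfies $q/2\leq|z|<r$. The poles of $P$ are simple, so $z$ is not a pole, and $f'(z)=-P'(z)=mz^{m-1}P(z)/(z^m-q^m)$. Thus
\begin{equation*}
|P(z)|=\frac{|f'(z)|\,|z^m-q^m|}{m|z|^{m-1}}\preceq|z|^{\delta_0}\leq r^{\delta_0}.
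\end{equation*}
Hence $|G(z)-a_1|\preceq r^{\delta_0}$ and \eqref{equ-fold} holds again.
\end{proof}

\subsection{Uniformization}

Let $\phi:B_0\to\D$ be a conformal conjugacy from $f^{\circ p}$ to $z\mapsto z^\delta$, and put $\rho_0=3r|\phi'(0)|$. We fix $t$ so small that, for every cycle, Lemma \ref{lema-est} holds and
\begin{equation}\label{equ-equi}
\overline{\D}_{2r}\subset\{z\in B_0:|\phi(z)|<\rho_0\},\qquad \{z\in B_0:|\phi(z)|\leq\rho_0\}\subset\D_{4r}\subset B_0.
\end{equation}

\begin{cor}\label{cor-unif}
There is a quasiconformal map $\psi$ such that $g=\psi\circ G\circ\psi^{-1}$ is a rational map of degree $d+\sum_O m_O$. For each cycle $O$, the map $g^{\circ 2p}$ has an attracting fixed point $y\in\psi(\Delta)$ which attracts all of $\psi(\Delta)$, and the point $y'=g^{\circ p}(y)$ is different from $y$.
\end{cor}

\begin{proof}
The map $G$ is holomorphic outside the annuli $\{r\leq|z|\leq 2r\}$, one for each cycle, and it is quasiregular by Lemma \ref{lema-est}(b). Its poles are those of $f$, which lie in $J(f)$, together with $m_O$ simple poles for each $O$. This gives the degree.

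Let $E$ be the union, over all cycles, of the open sets $G^{\circ j}(\Delta)$ with $0\leq j<2p$. By Lemma \ref{lema-est}(a), we have $G(E)\subset E$, and $E$ meets each marked component only inside $\D_r$. So $G$ is holomorphic on $E$. By Lemma \ref{lema-est}(b), the annuli lie in $G^{-N}(E)$, where $N$ is the largest period. Hence Lemma \ref{lema-qc} applies.

Finally, $g^{\circ 2p}$ maps the Jordan domain $\psi(\Delta)$ into a compact subset of itself, so the Schwarz lemma provides $y$. We have $y'\neq y$ since $G^{\circ p}(\Delta)\cap\Delta=\emptyset$.
\end{proof}

\subsection{The buried property}

\begin{proof}[Proof of Proposition \ref{prop-construct}]
Since $G=f$ near $J(f)$, the map $\psi$ conjugates $f$ to $g$ there. By \eqref{equ-J-in-J}, the continuum $K=\psi(J(f))$ lies in $J(g)$.

Let $V$ be a Fatou component of $f$, and let $\ell\geq 0$ be the least integer such that $f^{\circ\ell}(V)$ is a marked component $B_0$. Then $G^{\circ\ell}=f^{\circ\ell}$ on $V$. For $j\geq 0$ put
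\begin{equation*}
\rho_j=\rho_0^{1/\delta^j}\qquad\text{and}\qquad W_j=\{z\in V:|\phi(f^{\circ\ell}(z))|<\rho_j\}.
\end{equation*}
Since $f^{\circ\ell}:V\to B_0$ is proper, the sets $W_j$ form an increasing exhaustion of $V$ by relatively compact open sets.

Let $z\in\partial W_j$. For $0\leq i\leq j$, the point $f^{\circ(\ell+ip)}(z)$ lies on the curve $|\phi|=\rho_{j-i}$, where $G=f$ by \eqref{equ-equi}. Hence $G^{\circ(\ell+jp)}(z)$ lies on the curve $|\phi|=\rho_0$. By \eqref{equ-equi} and Lemma \ref{lema-est}(b), we get $G^{\circ(\ell+(j+1)p)}(z)\in\Delta$. Consequently $\psi(\partial W_j)\subset F(g)$, and in a neighborhood of this set
\begin{equation}\label{equ-phase}
\lim_{i\to\infty}g^{\circ(\ell+2pi)}=
\begin{cases}
y & \text{if $j$ is odd},\\
y' & \text{if $j$ is even}.
\end{cases}
\end{equation}

The Julia component of $g$ containing $K$ misses $\psi(\partial W_j)$ and is not contained in $\psi(W_j)$, so it misses $\psi(W_j)$. This holds for all $j$ and $V$. Hence $K$ is a Julia component.

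Next, a Fatou component $U$ of $g$ lies in some $\psi(V)$, so it meets some $\psi(W_j)$. If $U$ were not contained in $\psi(W_{j+1})$, it would meet both $\psi(\partial W_j)$ and $\psi(\partial W_{j+1})$. This contradicts \eqref{equ-phase}, because the iterates are normal on the connected set $U$ and $y\neq y'$. Thus $\overline{U}\subset\psi(V)$, and $K$ is buried.

It remains to follow a branch point $c\in F(f)$ of $G$. If $c$ lies in a marked component, its orbit enters $\Delta$ by Lemma \ref{lema-est}(c). Otherwise $c$ is a critical point of $f$. By Lemma \ref{lema-center}(a) and (b), its orbit first enters a marked component at the point $a_0\in\Delta$. In both cases the $g$-orbit of $\psi(c)$ converges to the cycle of $y$.
\end{proof}

%--------------------------------------------------------------------
\section{Counting the poles in the complement}\label{sec-count}

From now on, $g$ is an arbitrary rational map of degree at least two. A component of the complement of a continuum $L\subset\EC$ is called a \textit{gap} of $L$. If $L$ is not a point, each gap is conformally a disk. For $\Omega\subset\EC$ and $w\in\EC$, let $N(\Omega,w)$ be the number of preimages of $w$ in $\Omega$ under $g$, counted with multiplicity.

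\subsection{Some standard facts}

We shall use the following facts.
\begin{itemize}
\item[(F1)] If $\Omega$ is open, then $N(\Omega,\cdot)$ is lower semicontinuous on $\EC$ and locally constant on $\EC\setminus g(\partial\Omega)$. This follows from Rouch\'e's theorem.
\item[(F2)] The preimage of a continuum $Y$ has finitely many components, and $g$ maps each of them onto $Y$ \cite[Lemma 5.7.2]{Bea91}. In particular, the image of a Julia component is a Julia component, and its preimage is a finite union of Julia components.
\item[(F3)] Let $L$ be a component of a compact set $S\subset\EC$ and let $Z$ be a continuum disjoint from $L$. Then some Jordan curve in $\EC\setminus(S\cup Z)$ separates $L$ from $Z$. Indeed, $L$ is also a component of $S\cup Z$, and two components of a compact set can be separated by a Jordan curve in its complement.
\item[(F4)] If $X$ is a component of the complement of a connected set in $\EC$, then $\EC\setminus X$ is connected. If both $X$ and $\EC\setminus X$ are connected, then so is $\partial X$.
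\end{itemize}
See \cite{New51} for the plane topology in (F3) and (F4). We also need McMullen's theorem, in the formulation recalled in \cite[\S 3]{CPY23}.

\begin{thm}[{\cite[Theorem 3.4]{McM88}}]\label{thm-McM}
Let $L$ be a Julia component of $g$ which is not a point and satisfies $g(L)=L$. Then there are a rational map $R$ with $\deg(R)\geq 2$ and a quasiconformal map $\xi$ such that $\xi(L)=J(R)$ and $\xi\circ g=R\circ\xi$ on $L$. In particular, $g$ is not injective on $L$.
\end{thm}

\subsection{The induced map on the gaps}

Let $L$ be as in Theorem \ref{thm-McM} and let $H$ be a gap of $L$. By (F2), the set $g^{-1}(L)\cap H$ is compact. Take a closed Jordan disk $Z\subset H$ containing it in its interior $Z^\circ$. The connected set $g(H\setminus Z^\circ)$ avoids $L$, so it lies in one gap of $L$. This gap does not depend on $Z$, and we denote it by $g_*H$. Thus $g$ maps all points of $H$ sufficiently close to $\partial H$ into $g_*H$; compare \cite{McM88} and \cite{PT00}.

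\begin{lema}\label{lema-surplus}
The number $N(H,w)$ has the same value $m(H)$ for all $w\notin g_*H$, and $N(H,w)\geq m(H)$ for $w\in g_*H$. For each $w\in L$,
\begin{equation}\label{equ-degree}
\deg(g)=N(L,w)+\sum_H m(H),
\end{equation}
where the sum is over all gaps of $L$.
\end{lema}

\begin{proof}
For $w\notin g_*H$ we have $N(H,w)=N(Z^\circ,w)$. This is constant on the connected set $\EC\setminus g_*H$ by (F1), since $g(\partial Z)\subset g_*H$. As $g(\partial H)\subset L$, the function $N(H,\cdot)$ is also constant on $g_*H$. Lower semicontinuity at a boundary point of $g_*H$ gives the inequality. Counting the preimages of $w\in L$ gives \eqref{equ-degree}.
\end{proof}

We call $m(H)$ the \textit{surplus} of $H$, borrowing a term from non-archimedean dynamics \cite{Fab13}. If $\infty\in L$, it is the number of poles in $H$.

\begin{lema}\label{lema-cycle}
Let $K$ be a buried Julia component which is not a point and satisfies $g(K)=K$. Then every cycle of gaps of $K$ under $g_*$ contains a gap of positive surplus.
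\end{lema}

\begin{proof}
Otherwise $g(H)\subset g_*H$ for each gap $H$ in the cycle. By Montel's theorem these gaps lie in $F(g)$. They are then Fatou components with boundary in $K$, which is impossible.
\end{proof}

%--------------------------------------------------------------------
\section{One pole is not enough in a fixed gap}\label{sec-one-pole}

The following is the main step in the proof of the lower bound.

\begin{prop}\label{prop-two}
Let $K$ be a buried Julia component of $g$ which is not a point and satisfies $g(K)=K$. If $B$ is a gap of $K$ with $g_*B=B$, then $m(B)\geq 2$.
\end{prop}

By Lemma \ref{lema-cycle} we only have to exclude $m(B)=1$, which we assume throughout this section. Normalize so that $\infty\in K$. Then $B\subset\C$ contains exactly one pole $b$, which is simple and belongs to $J(g)$. For a continuum $L\subset B$, let $\widehat{L}\subset B$ be the union of $L$ and its bounded gaps.

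We begin with two consequences of Montel's theorem.

\begin{lema}\label{lema-trap}
\begin{enumerate}
\item No domain $A\subset B$ with $\partial B\subset\partial A$ satisfies $g(A)\subset A$.
\item Let $\Omega$ be a simply connected domain with $\overline{\Omega}\subset B$ and $g(\partial\Omega)\subset\Omega$. If $\Omega$ meets $J(g)$, then $b\in\Omega$.
\end{enumerate}
\end{lema}

\begin{proof}
A domain as in (a) would lie in a Fatou component whose boundary meets $K$. In (b), the function $N(\Omega,\cdot)$ is constant on the connected set $\EC\setminus\Omega$. If $b\notin\Omega$, it vanishes at $\infty$. Then $g(\Omega)\subset\Omega$, and so $\Omega\subset F(g)$.
\end{proof}

\subsection{The Julia components around the pole}

\begin{lema}\label{lema-Julia}
No Julia component $L\subset B$ with $b\in\widehat{L}$ satisfies $g(L)=L$.
\end{lema}

\begin{proof}
Suppose that $L$ is such a component. Since $g(b)=\infty$, we have $b\notin L$, so $L$ is not a point. Let $E$ be the gap of $L$ containing $\infty$.

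\medskip
\textit{Case 1: $g_*E\neq E$.} Take a Jordan curve $\gamma\subset B$ surrounding $\widehat{L}$, so close to $L$ that $g(\gamma)\subset g_*E$. By (F1), the function $N(D(\gamma),\cdot)$ is constant on the connected set $\EC\setminus g_*E$. This set contains $L$ and $\infty$, and $N(D(\gamma),\infty)=1$. Hence $g$ is injective on $L$, contrary to Theorem \ref{thm-McM}.

\medskip
\textit{Case 2: $g_*E=E$.} Consider the annulus $A=B\setminus\widehat{L}$. We first check that $g(A)\subset B$. Put $Y=\EC\setminus B$. Since $g_*B=B$, the set $g^{-1}(Y)\cap B$ is compact. So a component of $g^{-1}(Y)$ which meets $B$ is contained in $B$. It is mapped onto $Y$ by (F2), hence it contains $b$. It is also disjoint from $L$, and therefore lies in $\widehat{L}$. Thus $A$ does not meet $g^{-1}(Y)$.

Neither complementary component of $A$ is a point. So there is a conformal map $\zeta:A\to\{1<|z|<e^M\}$, with $0<M<\infty$, such that $|\zeta|\to 1$ at $\partial B$ and $|\zeta|\to e^M$ at $\widehat{L}$. Define $u=\log|\zeta|$ on $A$ and $u=M$ on $\widehat{L}$. Then $u$ is continuous and superharmonic on $B$, and harmonic on $A$. Hence
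\begin{equation*}
v=u\circ g-u
\end{equation*}
is superharmonic on $A$. It tends to $0$ at both ends of $A$, because $g(K)=K$ and $g(L)=L$. Therefore $v\geq 0$.

Since $g_*E=E$, there is $x_0<M$ such that $g$ maps $\{x_0<u<M\}$ into $A$. So $\zeta\circ g\circ\zeta^{-1}$ is holomorphic and non-vanishing on $\{e^{x_0}<|z|<e^M\}$. The mean of the logarithm of its modulus over $|z|=e^x$ is an affine function of $x$, whose slope is a winding number $\nu\in\mathbb{Z}$. This mean is less than $M$ and tends to $M$ as $x\to M$. Hence it equals $M-\nu(M-x)$, with $\nu\geq 1$. The mean of $v\circ\zeta^{-1}$ over the same circle is then
\begin{equation*}
M-\nu(M-x)-x=(1-\nu)(M-x)\leq 0.
\end{equation*}
By the minimum principle, $v\equiv 0$. So $u\circ g=u<M$ on $A$, which means that $g(A)\subset A$. This contradicts Lemma \ref{lema-trap}(a).
\end{proof}

\subsection{The Fatou components around the pole}

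Let $\MU$ be the family of Fatou components $U\subset B$ which separate $b$ from $\infty$. For $U\in\MU$, let $X_U$ and $Y_U$ be the components of $\EC\setminus U$ containing $b$ and $\infty$ respectively. Their boundaries lie in $\partial U\subset J(g)$. We have $X_U\subset B$, and also $\overline{U}\subset B$ because $K$ is buried.

\begin{lema}\label{lema-Fatou}
If $U\in\MU$, then $g(U)\subset X_U$ or $g(U)\subset Y_U$.
\end{lema}

\begin{proof}
We first show that $g(U)\neq U$. By (F4), the set $\Omega=\EC\setminus Y_U$ is a domain with connected boundary. Let $L\subset B$ be the Julia component containing $\partial\Omega=\partial Y_U$. Then $L\subset Y_U$, so $\Omega$ is a bounded gap of $L$, and $b\in\Omega\subset\widehat{L}$. By Lemma \ref{lema-Julia}, the component $g(L)$ is disjoint from $L$.

Suppose that $g(U)=U$. Then $g(\partial\Omega)\subset\partial U\cap g(L)$. Since $\partial U\cap Y_U\subset\partial Y_U\subset L$, it follows that
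\begin{equation}\label{equ-miss}
g(\partial Y_U)\cap Y_U=\emptyset.
\end{equation}
By (F1), we get $N(\Omega,\cdot)=N(\Omega,\infty)=1$ in a neighborhood of $Y_U$. This neighborhood meets $U$, and $U\subset\Omega$. So the proper map $g:U\to U$ has degree one. An invariant attracting or parabolic basin contains a critical point, and $U$ is not simply connected. Hence $U$ is a Herman ring. But a rotation preserves each end of an annulus, so $g(\partial Y_U)\subset\partial Y_U$. This contradicts \eqref{equ-miss}.

Therefore $g(U)$ lies in a component $X$ of $\EC\setminus U$. Suppose that $X$ is neither $X_U$ nor $Y_U$. Join $b$ to $\infty$ by an arc in the domain $\EC\setminus X$. By (F3), some Jordan curve $\gamma\subset U$ separates $X$ from this arc. Then $g(\gamma)\subset X\subset D(\gamma)$ and $b\notin D(\gamma)$. Since $\partial X\subset J(g)$, this contradicts Lemma \ref{lema-trap}(b).
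\end{proof}

We say that $U\in\MU$ is \textit{inward} if $g(U)\subset X_U$. If $\gamma\subset B\cap F(g)$ is a Jordan curve with $b\in D(\gamma)$, then the Fatou component $U$ containing $\gamma$ belongs to $\MU$. Moreover, $X_U\subset D(\gamma)$ and $Y_U\cap\overline{D(\gamma)}=\emptyset$. So Lemma \ref{lema-Fatou} gives the following criterion:
\begin{equation}\label{equ-crit}
\text{if } g(\gamma)\cap\overline{D(\gamma)}\neq\emptyset,\text{ then $U$ is inward}.
\end{equation}

\begin{lema}\label{lema-inward}
The sets $X_U$ with $U\in\MU$ are totally ordered by inclusion, and at least one $U\in\MU$ is inward.
\end{lema}

\begin{proof}
Let $U,U'\in\MU$ be distinct. By (F3) there are Jordan curves $\gamma\subset U$ and $\gamma'\subset U'$ surrounding $b$. They are disjoint, so we may assume that $\gamma'\subset D(\gamma)$. The connected set $U$ misses $\gamma'$ and is not contained in $D(\gamma')$, so it misses $D(\gamma')$. Hence $X_{U'}\subset D(\gamma')\subset X_U$.

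For the second assertion, choose a closed Jordan disk $Z\subset B$ which contains $b$, all preimages of $b$ in $B$, and the compact set $B\setminus g^{-1}(B)$. By (F3), some Jordan curve $\gamma\subset F(g)$ separates $Z$ from $K$. Then $\gamma\subset B$ and $Z\subset D(\gamma)$. The annulus $A=B\setminus\overline{D(\gamma)}$ satisfies $g(A)\subset B$ and $N(A,b)=0$. If $g(\gamma)$ missed $\overline{D(\gamma)}$, then $N(A,\cdot)$ would vanish on all of $\overline{D(\gamma)}$ by (F1). This would give $g(A)\subset A$, contrary to Lemma \ref{lema-trap}(a). So \eqref{equ-crit} applies.
\end{proof}

\subsection{The limit of the inward components}

\begin{proof}[Proof of Proposition \ref{prop-two}]
Let
\begin{equation*}
Q=\bigcap\,\{X_U: U\in\MU\text{ is inward}\}.
\end{equation*}
By Lemma \ref{lema-inward}, this is a nested intersection of continua, so it is a connected compact set with $b\in Q\subset B$. Its complement is a union of domains containing $\infty$, and hence is connected. By (F4), the boundary $\partial Q$ is connected.

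We claim that $\partial Q\subset J(g)$ and $g(\partial Q)\subset Q$. Let $z\in\partial Q$ and let $U_0$ be inward. Any disk centered at $z$ meets $\EC\setminus X_U$ for some inward $U$, and we may assume that $X_U\subset X_{U_0}$. Since $z\in X_U$, the disk meets $\partial X_U$. The points of $\partial X_U$ lie in $J(g)$ and are mapped into $\overline{g(U)}\subset X_U\subset X_{U_0}$. Letting the disk shrink, we obtain $z\in J(g)$ and $g(z)\in X_{U_0}$. As $U_0$ is arbitrary, the claim follows.

Let $L$ be the Julia component containing $\partial Q$. A Julia component which meets $X_U$ is contained in $X_U$. So both $L$ and $g(L)$ are contained in $Q$. The domain $\EC\setminus Q$ misses $L$ and has its boundary in $L$, hence $Q=\widehat{L}$. By Lemma \ref{lema-Julia} we have $g(L)\neq L$. Thus $g(L)$ lies in a bounded gap $H\subset Q$ of $L$. Since $g(\partial H)\subset g(L)\subset H$, Lemma \ref{lema-trap}(b) shows that $b\in H$.

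Choose a closed Jordan disk $Z\subset H$ containing $b$ and $g(L)$ in its interior. By continuity, there is a larger closed Jordan disk $Z'\subset H$ with $g(H\setminus Z')\subset Z$. By (F3), some Jordan curve $\gamma\subset F(g)$ separates $Z'$ from $L$. Then $\gamma\subset H\setminus Z'$ and $g(\gamma)\subset Z\subset D(\gamma)$. By \eqref{equ-crit}, the Fatou component $U$ containing $\gamma$ is inward. Therefore $Q\subset X_U$, and $Q$ is disjoint from $\gamma$. This is absurd, since $\gamma\subset H\subset Q$. Hence $m(B)=1$ is impossible.
\end{proof}

%--------------------------------------------------------------------
\section{The least degree and the extremal maps}\label{sec-final}

\subsection{The least degree}

Let $f$, $g$, $K$ and $\varphi$ be as in Theorem \ref{thm-lower}. Then $K$ is not a point and $g(K)=K$. The gaps of $K$ are the sets $\varphi(V)$, where $V$ is a Fatou component of $f$. The next lemma is immediate if the conjugacy holds in a neighborhood of $J(f)$, but we only assume that it holds on $J(f)$.

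\begin{lema}\label{lema-identify}
For each Fatou component $V$ of $f$, we have $g_*(\varphi(V))=\varphi(f(V))$.
\end{lema}

\begin{proof}
The map $h=\varphi\circ f\circ\varphi^{-1}$ is an orientation-preserving branched covering which agrees with $g$ on $K$. It maps the gap $B=\varphi(V)$ onto the gap $\varphi(f(V))$. Suppose that $g_*B\neq h(B)$, and pick $w_1\in g_*B$ and $w_2\in h(B)$.

Let $\gamma\subset B$ be the positively oriented curve corresponding to the circle $|z|=\rho$ under a Riemann map of $B$. For $\rho$ close to $1$, it encloses all the preimages of $w_1$ and $w_2$ in $B$, under both $g$ and $h$. Moreover, the loops $g\circ\gamma$ and $h\circ\gamma$ are then uniformly close to each other and to $K$. So they are homotopic in $\EC\setminus\{w_1,w_2\}$ and have the same winding number there. For either map, this winding number is the number of preimages of $w_1$ in $B$ minus the number of preimages of $w_2$ in $B$. For $g$ the difference is non-negative by Lemma \ref{lema-surplus}. For $h$ it equals $-\deg(f|_V)<0$, a contradiction.
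\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Choose $w\in K$ such that $w$ is not a critical value of $g$ and $\varphi^{-1}(w)$ is not a critical value of $f$. Then $N(K,w)=d$, and \eqref{equ-degree} reads
\begin{equation*}
\deg(g)=d+\sum_B m(B),
\end{equation*}
where $B$ runs over the gaps of $K$. By Lemma \ref{lema-identify}, the map $g_*$ has $n(f)$ cycles of gaps, of which $n_1(f)$ have period one. Each cycle contributes at least $1$ to the sum by Lemma \ref{lema-cycle}. Each cycle of period one contributes at least $2$ by Proposition \ref{prop-two}. So the sum is at least $n(f)+n_1(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The condition on $D$ is necessary by Theorem \ref{thm-lower}. Conversely, let $D\geq d+n(f)+n_1(f)$. Put $m_O=2$ for each attracting fixed point and $m_O=1$ for every other attracting cycle. Since $n(f)\geq 1$, we can increase one of these integers so that $d+\sum_O m_O=D$. Proposition \ref{prop-construct} then provides $g$. If $f$ is hyperbolic, it has no critical point on $J(f)$, and so $g$ has none on the buried copy. In that case all critical points of $g$ converge to attracting cycles, and $g$ is hyperbolic.
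\end{proof}

\subsection{The extremal maps}

For a polynomial $S$, let $N_S(z)=z-S(z)/S'(z)$ be its Newton map. We use two known results. Hurley \cite{Hur86} proved that for each $d\geq 2$ there is a polynomial $S$ of degree $d$ such that $N_S$ has $2d-2$ distinct attracting cycles. Shishikura \cite{Shi09} proved that the Julia set of the Newton map of a polynomial is connected.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $f$ be admissible of degree $d$. Each attracting cycle attracts a critical point. So $n(f)\leq 2d-2$, and $n(f)\leq d$ if $f$ is a polynomial. The map $f$ has at most $d+1$ fixed points, and one of them is repelling or has multiplier $1$ \cite[Corollary 12.7]{Mil06}. So $n_1(f)\leq d$. Hence $d+n(f)+n_1(f)$ is at most $4d-2$ in general and at most $3d$ for polynomials. The first assertion now follows from Theorem \ref{thm-main}.

The finite critical points of the polynomial
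\begin{equation*}
f(z)=\frac{dz-z^d}{d-1}
\end{equation*}
are the $(d-1)$-th roots of unity, and all of them are fixed. So $f$ is hyperbolic with connected Julia set. Counting $\infty$, we have $n(f)=n_1(f)=d$. By Theorem \ref{thm-main}, no map of degree less than $3d$ buries $f$.

Finally, let $f=N_S$ be Hurley's example. Its degree is the number of distinct roots of $S$, which is at most $d$. Since $f$ has $2d-2$ attracting cycles, its degree is exactly $d$ and all its critical points converge to these cycles. So $f$ is hyperbolic, and it is admissible by Shishikura's theorem. The $d$ roots of $S$ are attracting fixed points. Thus $n(f)=2d-2$ and $n_1(f)=d$, and no map of degree less than $4d-2$ buries $f$.
\end{proof}

%--------------------------------------------------------------------
\end{document}
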